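\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The multi-state hard core model beyond trees]{Parity and phase transitions in the multi-state hard core model beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the multi-state hard core model with capacity $C$, each vertex of a graph has a state in $\{0,\ldots,C\}$, the states of adjacent vertices sum to at most $C$, and state $i$ has weight $\lambda_i=\lambda^i$ or $\lambda_i=\lambda^i/i!$. On a regular tree, the parity of $C$ is known to affect the order of the phase transition. We show that on high-dimensional lattices and on finite regular graphs of large degree, parity decides whether there is a transition at all.

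For even $C$ and all large $d$, we prove that the model on $\bbZ^d$ has a unique Gibbs measure at \emph{every} activity $\lambda>0$. For every $C$, we show that the uniqueness threshold for the class of all graphs of maximum degree $\Delta$ is $\lambda_{\lfloor C/2\rfloor+1}=(e+o(1))/\Delta$, and that below it the partition function has a deterministic polynomial-time approximation scheme. For odd $C$, approximation is NP-hard above this threshold, even on $\Delta$-regular graphs. For even $C$, an approximation scheme exists on all $\Delta$-regular graphs, at every activity when $\lambda_i=\lambda^i/i!$ and at every $\lambda\le\Delta^{1/C}$ when $\lambda_i=\lambda^i$.
\end{abstract}

\maketitle

\noindent
{\bf Keywords}. Gibbs measures, hard core model, loss networks, phase transition, approximate counting, cluster expansion

\medskip

\noindent
{\bf AMS Classification}. Primary: 82B20, 82B26, 60K35; secondary: 68W25, 68Q17, 90B15.

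\section{Introduction}

\subsection{The Multi-State Hard Core Model}

Let $G=(V,E)$ be a finite or countable graph of bounded degree and let $C\ge1$ be an integer, the \emph{capacity}. A \emph{configuration} is a map $\sigma:V\to\{0,\ldots,C\}$ with
\[
\sigma_u+\sigma_v\le C\qquad\text{for all } uv\in E .
\]
Given an \emph{activity} $\lambda>0$, state $i$ receives the weight $\lambda_i$, where either
\[
\lambda_i=\lambda^i\quad\text{(\emph{geometric weights})}\qquad\text{or}\qquad
\lambda_i=\lambda^i/i!\quad\text{(\emph{Poisson weights})}.
\]
When $G$ is finite, a configuration has probability $Z(G)^{-1}\prod_v\lambda_{\sigma_v}$, and the normalizing constant $Z(G)$ is the \emph{partition function}. The case $C=1$ is the hard core model on the independent sets of $G$.

Mazel and Suhov \cite{MS} introduced the model on $\bbZ^d$. Ramanan, Sengupta, Ziedins and Mitra \cite{RSZM} arrived at it as the stationary law of a loss network \cite{Kelly}, in which $\sigma_v$ counts the multicast calls in progress at $v$. The two families of weights correspond to two ways of serving the calls (see \cite[Section 1.1]{GMRT}). We treat both.

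There are two basic questions. On an infinite graph, one asks whether the Gibbs measure is unique or there is \emph{phase coexistence}. On finite graphs, one asks whether $Z(G)$, from which the blocking probabilities of the network are computed, can be approximated efficiently. An \emph{FPTAS} is a deterministic algorithm that computes $Z(G)$ within a factor $e^{\eps}$ in time polynomial in $|V|$ and $1/\eps$; an \emph{FPRAS} is its randomized analogue. In algorithmic statements, $C$, the degree bound and the rational number $\lambda$ are fixed.

\subsection{Phase Transitions on Trees and Lattices}

Numerical work in \cite{RSZM} suggested that on a regular tree there is a phase transition for every $C$, of second order for odd $C$ and of first order for even $C$. Galvin, Martinelli, Ramanan and Tetali \cite{GMRT} studied geometric weights on the $b$-ary tree with $b$ large. They located the transition near $(e/b)^{2/(C+1)}$ for odd $C$ and at order $(\log b/b)^{2/(C+2)}$ for even $C$, and they showed that in the latter case it is of first order. A version with continuous states has no transition on regular trees \cite{GR}.

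Less is known on $\bbZ^d$. For geometric weights and sufficiently large $\lambda$, Mazel and Suhov \cite{MS} proved phase coexistence when $C$ is odd and uniqueness when $C$ is even. It is observed in \cite[Section 1.2]{GMRT} that there would therefore be no phase transition on $\bbZ^d$ for even $C$, if coexistence were known to be monotone in $\lambda$. The general theory of Peled and Spinka \cite{PS} describes the periodic Gibbs measures of maximal pressure for any fixed $\lambda$ once $d$ is large. It requires a lower bound, in terms of $d$, on the free-energy advantage of the optimal pattern, so in a given dimension it does not cover all activities. For $C=1$, see \cite{GK} and the recent work of Hadas and Peled \cite{HP}.

When $C=1$, the regular tree also governs all other graphs. Below the tree threshold there is uniqueness and an FPTAS on every graph of the same maximum degree \cite{Weitz}. Above it, approximation is NP-hard on regular graphs \cite{Sly10,SS,GSV}. With more than two states the tree need not be extremal \cite{Sly08}, and we know of no earlier sharp result of this kind for $C\ge2$.

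\subsection{Main Results and Outline}

Throughout the paper,
\[
m=\lfloor C/2\rfloor ,
\]
and the degree ($\Delta$, or $2d$) is large in terms of $C$. Unless we say otherwise, results hold for both families of weights.
\begin{enumerate}
\item For even $C$, the model on $\bbZ^d$ has exactly one Gibbs measure at every activity (see Theorem \ref{thm:lattice}). This proves, in high dimensions, the conclusion that \cite{GMRT} could draw only under a monotonicity hypothesis. Together with \cite{MS}, it shows that for geometric weights the model on $\bbZ^d$ has a phase transition if and only if $C$ is odd.
\item The uniqueness threshold for the class of all graphs of maximum degree $\Delta$ is
\[
\lambda_{m+1}=\frac{e+o(1)}{\Delta},
\]
and below it there is an FPTAS (see Theorem \ref{thm:all}). For geometric weights and odd $C$ this is the tree threshold of \cite{GMRT}. For even $C$ it is smaller than the tree threshold by a power of $\log\Delta$, and it is attained on an irregular tree.
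\item For odd $C$, above this threshold there is no FPRAS on $\Delta$-regular graphs unless $\mathrm{NP}=\mathrm{RP}$ (see Theorem \ref{thm:odd}). So the transition found in \cite{GMRT} is, asymptotically, also a computational one.
\item For even $C$, there is an FPTAS on \emph{all} $\Delta$-regular graphs, with no assumption on expansion or girth (see Theorem \ref{thm:even}). This holds at every activity for Poisson weights. For geometric weights it holds for $\lambda\le\Delta^{1/C}$, far beyond the onset of coexistence on the regular tree.
\end{enumerate}
For example, on regular graphs of large degree, approximately counting the nonnegative integer solutions of $\sigma_u+\sigma_v\le C$ is easy for even $C$ and NP-hard for odd $C$.

The source of the dichotomy is as follows. If the states on the two sides of a bipartite graph are restricted to $\{0,\ldots,k\}$ and $\{0,\ldots,C-k\}$, then no constraint is violated. For odd $C$ two choices of $k$ have maximal weight, while for even $C$ only $k=m$ does. For even $C$ the difficulty is that the advantage of $k=m$ vanishes as $\lambda\to0$ and, for geometric weights, as $\lambda\to\infty$. We use a different argument in each of three overlapping ranges of $\lambda$.

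Section \ref{sec:rec} shows that a recursion of the same form as the tree recursion of \cite{GMRT} holds exactly on every graph. It is obtained by telescoping in the manner of Weitz \cite{Weitz}; other recursions for many-valued or continuous states appear in \cite{GKatz,GS}. Section \ref{sec:large} analyzes the recursion at small activity, and Section \ref{sec:odd} proves hardness for odd $C$. Section \ref{sec:even} treats even $C$ at intermediate activity by a cluster expansion, used algorithmically as in \cite{HPR,JKP,CP}. To prove convergence without any expansion of the graph, we combine the first step of Sapozhenko's container method \cite{Sap} (see \cite{JPP} for its algorithmic use) with a local form of the bound of Kahn and Galvin--Tetali \cite{Kahn,GT}, derived from H\"older's inequality as in \cite{LZ}. Section \ref{sec:lattice} handles large activity on $\bbZ^d$ and completes the proof of (1).

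Our thresholds are asymptotic in $\Delta$. Whether (1) holds in every dimension $d\ge2$ remains open.

\section{Gibbs Measures and Recursions}\label{sec:rec}

\subsection{Gibbs Measures and Caps}

We write $N(A)$ for the set of vertices having a neighbor in $A$. For a finite graph $H$ and a vector of \emph{caps} $c\in\{0,\ldots,C\}^{V(H)}$, let $Z(H,c)$ be the total weight of the configurations $\sigma\le c$. Let $\mu_{H,c}$ be the corresponding probability measure.

\begin{definition}
A probability measure on configurations of $G$ is a \emph{Gibbs measure} if the following holds for every finite $\Lambda\subset V$. Given that $\sigma=\eta$ outside $\Lambda$, the law of $\sigma$ on $\Lambda$ is $\mu_{G[\Lambda],c}$, where $c_v$ is the minimum of $C$ and of the numbers $C-\eta_w$, $w\in N(v)\setminus\Lambda$.
\end{definition}

Gibbs measures exist by compactness. On $\bbZ^d$, write $\sigma\prec\sigma'$ if $\sigma_v\le\sigma'_v$ at even vertices and $\sigma_v\ge\sigma_v'$ at odd vertices. The single-site conditional laws are monotone for this order. Hence there are Gibbs measures $\mu^-$ and $\mu^+$, invariant under parity-preserving translations, such that $\mu^-\prec\mu\prec\mu^+$ for every Gibbs measure $\mu$. See \cite[Section 4]{GHM}, or \cite[Lemma 2.1]{GMRT}, whose proof applies to any bipartite graph.

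Put $z_k=\lambda_0+\cdots+\lambda_k$. Both families of weights satisfy $\lambda_0=1$ and $\lambda_{i+1}\le\lambda\lambda_i$. For even $C$, define
\begin{equation}\label{eq:delta}
\delta=1-\frac{z_{m-1}z_{m+1}}{z_m^2}.
\end{equation}

\begin{lemma}\label{lem:z}
The sequence $\log z_k$ is concave. For even $C$ there is $c_0=c_0(C)>0$ such that $\delta\ge c_0\min(\lambda^m,\lambda^{-m})$ for geometric weights and $\delta\ge c_0\min(\lambda^m,1)$ for Poisson weights.
\end{lemma}

\begin{proof}
We have $z_k^2-z_{k-1}z_{k+1}=\lambda_kz_k-\lambda_{k+1}z_{k-1}$. For geometric weights this equals $\lambda^k$. For Poisson weights it equals $\lambda_k\sum_{i\le k}\lambda_i(1-\frac{i}{k+1})\ge\lambda_kz_k/(k+1)$. All the claims follow.
\end{proof}

\subsection{Recursions}

Fix an order on the vertices. A \emph{node} is a triple $a=(H,c,v)$, where $H$ is finite, $v\in V(H)$ and $c_v\ge1$. Its \emph{level} is $k=c_v$. Define
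\[
R_a=\frac{\mu_{H,c}(\sigma_v=k)}{\mu_{H,c}(\sigma_v<k)},\qquad\text{so that}\qquad
1+R_a=\frac{Z(H,c)}{Z(H,c-\mathbf 1_v)} .
\]

For $0\le j\le k$, let $c^j$ be the caps on $H-v$ obtained by replacing $c_w$ with $\min(c_w,C-j)$ for each $w\in N(v)$. In passing from $c^{j-1}$ to $c^j$, exactly the neighbors $w$ with $c_w\ge C+1-j$ have their caps lowered, each from $C+1-j$ to $C-j$. Lower these caps one at a time, in the fixed order. Just before the cap of $w$ is lowered we have a node $(H-v,c',w)$ of level $C+1-j$. Let $\cC_j(a)$ be the set of nodes obtained in this way.

The members of $\cC(a)=\cC_1(a)\cup\cdots\cup\cC_k(a)$ are the \emph{children} of $a$. If $H$ has maximum degree at most $\Delta$, then
\begin{equation}\label{eq:nested}
|\cC_1(a)|\le|\cC_2(a)|\le\cdots\le|\cC_k(a)|\le\Delta .
\end{equation}

\begin{lemma}\label{lem:rec}
Put $\Pi_j=\prod_{a'\in\cC_j(a)}(1+R_{a'})$. Then
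\begin{equation}\label{eq:rec}
R_a=\frac{\lambda_k\,(\Pi_1\cdots\Pi_k)^{-1}}{\sum_{l=0}^{k-1}\lambda_l\,(\Pi_1\cdots\Pi_l)^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
The configurations with $\sigma_v=l$ have total weight $\lambda_lZ(H-v,c^l)$. By telescoping, $Z(H-v,c^{j-1})/Z(H-v,c^j)=\Pi_j$.
\end{proof}

For arbitrary nonnegative inputs $R_{a'}$, the denominator in \eqref{eq:rec} lies in $[1,z_{k-1}]$. Thus
\begin{equation}\label{eq:Rbounds}
\frac{\lambda_k}{z_{k-1}}\prod_{a'\in\cC(a)}(1+R_{a'})^{-1}\;\le\; R_a\;\le\;\lambda_k\prod_{a'\in\cC(a)}(1+R_{a'})^{-1}.
\end{equation}
Differentiating \eqref{eq:rec} also gives
\begin{equation}\label{eq:deriv}
-1\le\frac{\partial\log R_a}{\partial\log\Pi_j}\le0 .
\end{equation}

\section{The Large $\Delta$ Asymptotic Regime}\label{sec:large}

\begin{theorem}\label{thm:all}
Fix $C\ge1$ and $\gamma>0$. The following hold for all sufficiently large $\Delta$.
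\begin{enumerate}
\item If $\gamma<e$ and $\Delta\lambda_{m+1}\le\gamma$, then every graph of maximum degree at most $\Delta$ has a unique Gibbs measure, and $Z(G)$ has an FPTAS on the finite graphs in this class.
\item If $\gamma>e$ and $\Delta\lambda_{m+1}=\gamma$, then some tree of maximum degree at most $\Delta$ has more than one Gibbs measure.
\end{enumerate}
\end{theorem}

In both parts, $\lambda\to0$ as $\Delta\to\infty$. We begin with a contraction estimate. Consider the tree of descendants of a node, cut off at depth $r\ge1$. An \emph{input} assigns a value in $[0,\lambda_k]$ to each node of depth $r$, where $k$ is the level of that node. Values at the other nodes are then computed from \eqref{eq:rec}. By \eqref{eq:Rbounds}, the true ratios form an input.

\begin{lemma}\label{lem:contract}
Fix $\gamma<e$ and $\kappa\in(\gamma/e,1)$. If $\Delta$ is large and $\Delta\lambda_{m+1}\le\gamma$, then any two inputs give values of $\log(1+R)$ at the root that differ by at most $3\Delta\kappa^{r/2-1}$.
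\end{lemma}

\begin{proof}
Take $\Delta$ so large that $\lambda\le1/2$ and $\gamma':=\gamma/(1-\lambda)<e$. Interpolate linearly between the two inputs, with a parameter in $[0,1]$. At a fixed value of the parameter, let $y_a$ be the absolute value of the derivative of $\log(1+R_a)$, and put
\[
p_a=\frac{R_a}{1+R_a},\qquad S_a=\sum_{a'\in\cC(a)}p_{a'} .
\]
The \emph{height} of a node is $r$ minus its depth. By \eqref{eq:Rbounds} and \eqref{eq:deriv}, a node of level $k$ and positive height satisfies
\begin{equation}\label{eq:step}
y_a\le p_a\sum_{a'\in\cC(a)}y_{a'},\qquad p_a\le\lambda_ke^{-S_a}.
\end{equation}

Call a node \emph{high} if its level is at least $m+1$, and \emph{tame} if its level is at most $C-m$. Every node is high or tame, and all children of a tame node are high. Let $\beta_s$ be the maximum of $y_a/\lambda_k$ over high nodes $a$ of height $s$, where $k$ is the level of $a$ (with $\beta_s=0$ if there are none). Then $\beta_0\le1$ and $\beta_1\le\Delta$. A node has at most $\Delta$ children of each level, and $\Delta\sum_{k>m}\lambda_k\le\gamma'$. Hence
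\begin{equation}\label{eq:tame}
y_a\le p_a\gamma'\beta_s\qquad\text{if $a$ is tame and has height $s+1$.}
\end{equation}

Now let $a$ be high, of level $k$ and height $s+2$, and put $\beta=\max(\beta_s,\beta_{s+1})$. We bound $\sum_{a'}y_{a'}$. By \eqref{eq:tame}, the tame children contribute at most $\gamma'S_a\beta$. The children of level at least $m+2$ contribute at most $\gamma'\lambda\beta$. If $C$ is odd, there are no other children.

If $C$ is even, there remain the children in $\cC_m(a)$, which have level $m+1$. By \eqref{eq:nested} there are at least as many children in $\cC_{m+1}(a)$, and these have level $m$. Each of the latter is tame, so the lower bound in \eqref{eq:Rbounds} gives it $R\ge\lambda_me^{-\gamma'}/2$, and hence $p\ge\lambda_m/61$. Thus $|\cC_m(a)|\,\lambda_m\le61S_a$, and $\cC_m(a)$ contributes at most $|\cC_m(a)|\lambda_{m+1}\beta\le61\lambda S_a\beta$.

In either case, \eqref{eq:step} and the inequality $Se^{-S}\le1/e$ give
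\[
\frac{y_a}{\lambda_k}\le e^{-S_a}\bigl((\gamma'+61\lambda)S_a+\gamma'\lambda\bigr)\beta
\le\Bigl(\frac{\gamma'+61\lambda}{e}+\gamma'\lambda\Bigr)\beta\le\kappa\beta
\]
for large $\Delta$. Therefore $\beta_s\le\Delta\kappa^{\lfloor s/2\rfloor}$. At the root, $y\le\max(\beta_r,3\beta_{r-1})$. Integrating over the parameter finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Let $G$ have $n$ vertices. Lowering all caps from $C$ to $0$, one unit at a time, expresses $\log Z(G)$ as a sum of $Cn$ terms $\log(1+R_a)$. By Lemma \ref{lem:contract}, it suffices to compute each term from the zero input at depth $r=O(\log(n/\eps))$. This involves $O((C\Delta)^r)$ nodes, which is polynomial in $n/\eps$.

Now let $G$ be infinite. Let $F\subset V$ be finite, and let $\Lambda$ be a finite set containing all vertices within distance $r+1$ of $F$. Under any boundary condition on $\Lambda$, the probability of an event $\{\sigma_v\le j_v\text{ for all }v\in F\}$ is a product of at most $C|F|$ factors $(1+R_a)^{-1}$, obtained by lowering the caps on $F$. Up to depth $r$, the trees of descendants of these nodes have shapes and levels that do not depend on the boundary condition. By Lemma \ref{lem:contract}, letting $r\to\infty$, all Gibbs measures agree on such events. These events determine the measure.
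\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
For geometric weights and odd $C$ this is proved in \cite{GMRT}; the following argument covers all cases. Put $k_0=m+1$ and $k_1=C-m$. Consider the rooted tree in which vertices of even depth have $b_0=\lfloor\gamma/\lambda_{k_1}\rfloor-1$ children and vertices of odd depth have $b_1=\Delta-1$ children. Since $k_1\le k_0$, its degrees are at most $\Delta$. Both $b_1\lambda_{k_0}$ and $b_0\lambda_{k_1}$ equal $\gamma+O(\lambda)$.

Cut the tree at depth $n$, with state $0$ imposed below. Let $R_s(k)$ be the ratio for the subtree below a vertex of depth $s$, with cap $k$ at that vertex and cap $C$ elsewhere. Put $X_s=b_1R_s(k_0)$ for even $s\le n$, $X_s=b_0R_s(k_1)$ for odd $s\le n$, and $X_{n+1}=0$.

A node of level $k_0$ has children of levels $k_1,\ldots,C$, and a node of level $k_1$ has children of levels $k_0,\ldots,C$. In \eqref{eq:Rbounds}, all but the lowest of these levels together contribute a factor $1+O(\lambda)$. Hence, uniformly in $s$ and $n$,
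\[
X_s=\varphi(X_{s+1})+O(\lambda),\qquad\text{where }\varphi(x)=\gamma e^{-x}.
\]
The fixed point $x_*$ of $\varphi$ satisfies $|\varphi'(x_*)|=x_*>1$, because $\gamma>e$. So there are $0<x_-<x_*<x_+$ with $\varphi(x_-)>x_+$ and $\varphi(x_+)<x_-$. As $\varphi$ is decreasing, for large $\Delta$ we get $X_0\ge x_+$ for even $n$ and $X_0\le x_-$ for odd $n$. Since $X_0$ is a continuous function of the marginal at the root, limit points along even and along odd $n$ are different Gibbs measures.
\end{proof}

\section{The Case of $C$ Odd}\label{sec:odd}

In this section $C=2m+1$.

\begin{theorem}\label{thm:odd}
Fix an odd $C$ and $\gamma>e$. For all sufficiently large $\Delta$ and every $\lambda$ with $\Delta\lambda_{m+1}\ge\gamma$, there is no FPRAS for $Z(G)$ on $\Delta$-regular graphs unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

Let $I_G(x)=\sum_Jx^{|J|}$, summed over the independent sets $J$ of $G$, and let $\alpha(G)$ be the independence number. We use two known results about $n$-vertex graphs. Both assume $\mathrm{NP}\ne\mathrm{RP}$.
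\begin{itemize}
\item[(H1)] (Sly and Sun \cite{SS}.) For $D\ge3$ and $x>(D-1)^{D-1}/(D-2)^D$, there is $c>0$ such that no randomized polynomial-time algorithm approximates $\log I_G(x)$ within $cn$ on $D$-regular graphs.
\item[(H2)] (See \cite{CC}.) There is $c>0$ such that no randomized polynomial-time algorithm approximates $\alpha(G)$ within $cn$ on $3$-regular graphs.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $\mathrm{NP}\neq\mathrm{RP}$ and that an FPRAS exists along a sequence of pairs $(\Delta,\lambda)$ with $\Delta\to\infty$ and $\Delta\lambda_{m+1}\ge\gamma$. Asymptotic notation refers to this sequence and is uniform in the input graph.

Put $\theta=\log(z_{m+1}/z_m)$. Passing to a subsequence, we may assume that $\Delta\theta\to\xi\le\infty$, and that $\lambda$ either tends to $0$ or stays bounded away from $0$. In the first case $\theta\sim\lambda_{m+1}$, so $\xi\ge\gamma$, and $\log z_C\to0$. In the second case $\xi=\infty$ and $\log z_C=O(\theta)$. In both cases,
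\begin{equation}\label{eq:negl}
\log z_C=o(\Delta\theta).
\end{equation}
If $\xi=\infty$, let $D=3$. Otherwise, fix an odd $D$ so large that $x:=e^{\xi/D}-1$ satisfies the hypothesis of (H1). This is possible because the threshold in (H1) is asymptotic to $e/D$.

Write $\Delta=Dt+q$ with $0\le q<D$. Let $G$ be $D$-regular with $n>\Delta$ vertices; note that $n$ is even. Form $G'$ by replacing each vertex with an independent \emph{class} of $t$ vertices and each edge with a complete bipartite graph. If $q>0$, add $q$ new vertices for each class, join them to all vertices of that class, and place a $(\Delta-t)$-regular graph on the $qn$ new vertices. The resulting graph $G''$ is $\Delta$-regular, and $Z(G')\le Z(G'')\le z_C^{qn}Z(G')$. By \eqref{eq:negl},
\begin{equation}\label{eq:pad}
\log Z(G'')=\log Z(G')+o(t\theta)\,n .
\end{equation}

Suppose first that $\xi<\infty$. An assignment of states at most $m+1$ is a configuration of $G'$ exactly when the classes containing the state $m+1$ form an independent set of $G$. These configurations therefore have total weight $z_m^{tn}I_G(e^{t\theta}-1)$. Resetting larger states to $0$ shows that $Z(G')$ exceeds this by a factor of at most $(1+z_C-z_{m+1})^{tn}=e^{O(\lambda)n}$. Also $e^{t\theta}-1\to x$, and $|\log I_G(x')-\log I_G(x)|\le n|\log(x'/x)|$. Thus
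\[
\log Z(G'')=tn\log z_m+\log I_G(x)+o(1)\,n .
\]
Far enough along the sequence, this contradicts (H1).

Suppose now that $\xi=\infty$. Group the configurations of $G'$ by the maximal states $k_v$ of the classes. The vector $(k_v)$ is a configuration of $G$. By Lemma \ref{lem:z}, its group has weight at most
\[
\prod_vz_{k_v}^t\le z_m^{tn}\exp\Bigl(t\theta\sum_v(k_v-m)\Bigr).
\]
Let $A_j=\{v:k_v\ge m+j\}$ and $B_j=\{v:k_v\le m-j\}$. Then $A_1$ is independent, and $N(A_{j+1})\subset B_j$, so $|A_{j+1}|\le|B_j|$ by regularity. Hence
\[
\sum_v(k_v-m)=\sum_{j\ge1}(|A_j|-|B_j|)\le|A_1|\le\alpha(G).
\]
In the other direction, we may allow states up to $m+1$ on the classes of a maximum independent set, and up to $m$ elsewhere. Therefore
\[
z_m^{tn}e^{t\theta\alpha(G)}\le Z(G')\le(C+1)^n\,z_m^{tn}e^{t\theta\alpha(G)} .
\]
Since $t\theta\to\infty$, this and \eqref{eq:pad} show that an approximation of $Z(G'')$ determines $\alpha(G)$ within $o(1)\,n$. This contradicts (H2).
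\end{proof}

\section{The Case of $C$ Even}\label{sec:even}

From now on $C=2m$, and $\delta\in(0,1)$ is given by \eqref{eq:delta}.

\begin{theorem}\label{thm:even}
Fix an even $C$ and let $\Delta$ be sufficiently large. Then $Z(G)$ has an FPTAS on $\Delta$-regular graphs, at every $\lambda>0$ for Poisson weights and at every $0<\lambda\le\Delta^{1/C}$ for geometric weights.
\end{theorem}

\subsection{A polymer representation}

Let $G$ be $\Delta$-regular, finite or infinite. Regularity gives $|N(A)|\ge|A|$ for every finite set $A$. Call a set \emph{$r$-linked} if it is connected in the graph that joins vertices at distance at most $r$. For a finite independent set $A$, define
\begin{equation}\label{eq:w}
w(A)=\sum_{\sigma\in\{m+1,\ldots,C\}^A}\ \prod_{u\in A}\frac{\lambda_{\sigma_u}}{z_m}\prod_{v\in N(A)}\frac{z_{C-\max\{\sigma_u:\,u\in A\cap N(v)\}}}{z_m}.
\end{equation}
For a finite set $T$, let $\Xi(T)$ be the sum of $w(A)$ over the independent sets $A\subset T$, where $w(\emptyset)=1$.

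In any configuration, the vertices with state above $m$ form an independent set, and there is no constraint between two of the remaining vertices. So for finite $G$,
\begin{equation}\label{eq:ZXi}
Z(G)=z_m^{|V|}\,\Xi(V).
\end{equation}
A \emph{polymer} is a nonempty, finite, $2$-linked independent set. Two polymers are \emph{compatible} if their distance is at least $3$. The weight $w$ factorizes over $2$-linked components, so $\Xi$ is the partition function of a polymer model. Our aim is the estimate
\begin{equation}\label{eq:P}
\sum_{\text{polymers }A\ni u}w(A)\,e^{\delta|N(A)|/4}\le\frac{\delta}{24\Delta^2}\qquad\text{for every vertex }u .
\end{equation}

Assume \eqref{eq:P}, and put $\tau=\delta/12$. Let $w'$ be any complex polymer weights with $|w'(A)|\le w(A)e^{\tau|N(A)|}$. A ball of radius $2$ has at most $2\Delta^2$ vertices, so every polymer $A$ satisfies
\[
\sum_{A'\text{ incompatible with }A}|w'(A')|\,e^{2\tau|A'|}\le\tau|A| .
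\]
This is the hypothesis of the Koteck\'y--Preiss theorem \cite{KP}, with both of its auxiliary functions equal to $\tau|A|$. We state the conclusion with the cluster terms grouped by the union $S$ of their polymers. The partition function $\Xi'(T)$ with weights $w'$ is nonzero, and it has a logarithm, analytic in the weights, of the form
\begin{equation}\label{eq:KP}
\log\Xi'(T)=\sum_{\emptyset\ne S\subset T}\psi(S),\qquad\text{where}\quad\sum_{S\ni u}|\psi(S)|\,e^{\tau|S|}\le\tau\quad\text{for all }u .
\end{equation}
Here $\psi(S)$ does not depend on $T$, and it vanishes unless $S$ is $2$-linked.

\subsection{Convergence on every regular graph}

We need two standard facts.

\begin{lemma}\label{lem:cover}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge3$.
\begin{enumerate}
\item Let $P$ and $Q$ be finite sets, and suppose every vertex of $P$ has at least $s>0$ neighbors in $Q$. Then $P\subset N(X)$ for some $X\subset Q$ with $|X|\le2|Q|(\log\Delta)/s$.
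\item For fixed $r$, a vertex $u$ and $x\ge1$, there are at most $\Delta^{O(x)}$ sets $X$ such that $|X|\le x$ and $X\cup\{u\}$ is $r$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), keep each vertex of $Q$ with probability $\min(1,(\log\Delta)/s)$, and then add one neighbor of each uncovered vertex of $P$. The expected number added is at most $|P|/\Delta\le|Q|/s$. For (2), recall that in a graph of maximum degree $D$ a given vertex lies in at most $(eD)^k$ connected sets of size $k$ (see \cite{BCKL}).
\end{proof}

We also use Finner's form of H\"older's inequality \cite{Finner}. Consider a finite product of finite measure spaces, and nonnegative functions $f_v$, each assigned a set of coordinates on which it depends. If every coordinate lies in exactly $\Delta$ of these sets, then $\int\prod_vf_v\le\prod_v(\int f_v^\Delta)^{1/\Delta}$, where each integral on the right is over the coordinates assigned to $f_v$.

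\begin{lemma}\label{lem:finner}
For every finite set $U$ of vertices in a $\Delta$-regular graph,
\[
\sum_{A\subset U\ \mathrm{independent}}w(A)\,e^{\delta|N(A)|/2}\le\exp\bigl(m|U|\,e^{-\delta\Delta/2}\bigr).
\]
\end{lemma}

\begin{proof}
Define a measure $\nu$ and a function $\phi$ on $\{0,\ldots,m\}$ by $\nu(0)=\phi(0)=1$ and
\[
\nu(j)=\frac{\lambda_{m+j}}{z_m},\qquad\phi(j)=e^{\delta/2}\,\frac{z_{m-j}}{z_m}\qquad(1\le j\le m).
\]
For $v\in N(U)$ and $s\in\{0,\ldots,m\}^U$, let $f_v(s)=\phi(\max\{s_u:u\in U\cap N(v)\})$. Encode a pair $(A,\sigma)$ from \eqref{eq:w} by setting $s_u=\sigma_u-m$ on $A$ and $s_u=0$ on $U\setminus A$. Dropping the requirement that $A$ be independent bounds our sum by $\int\prod_vf_v\,d\nu^{\otimes U}$.

Each $u\in U$ has exactly $\Delta$ neighbors, so Finner's inequality applies. Since $\nu(\{0,\ldots,j\})=z_{m+j}/z_m\ge1$, splitting according to the value $j$ of the maximum gives
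\[
\int f_v^\Delta\le1+\sum_{j=1}^m\Bigl(e^{\delta/2}\,\frac{z_{m+j}z_{m-j}}{z_m^2}\Bigr)^{\Delta}\le1+me^{-\delta\Delta/2}.
\]
The last step uses $z_{m+j}z_{m-j}\le(1-\delta)z_m^2$, which follows from Lemma \ref{lem:z}. Finally, $|N(U)|\le\Delta|U|$.
\end{proof}

\begin{proposition}\label{prop:middle}
Fix an even $C$. If $\Delta$ is sufficiently large and $\delta\Delta\ge\log^3\Delta$, then \eqref{eq:P} holds on every $\Delta$-regular graph.
\end{proposition}

\begin{proof}
Let $A\ni u$ be a polymer with $|N(A)|=g$, so that $g\ge\Delta$. By Lemma \ref{lem:cover}(1), there is $X\subset N(A)$ with $A\subset N(X)$ and $|X|\le2g(\log\Delta)/\Delta$. Since $A$ is $2$-linked, $X\cup\{u\}$ is $4$-linked. For given $g$ there are therefore at most $\exp(O(g\log^2\Delta/\Delta))$ possible sets $X$.

For each of them, apply Lemma \ref{lem:finner} to $U=N(X)$, which has at most $2g\log\Delta$ elements. For large $\Delta$ we obtain
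\begin{align*}
\sum_{A\ni u:\ |N(A)|=g}w(A)e^{\delta g/4}
&\le\exp\Bigl(O\Bigl(\frac{g\log^2\Delta}{\Delta}\Bigr)+2mg\,e^{-\delta\Delta/2}\log\Delta-\frac{\delta g}4\Bigr)\\
&\le e^{-\delta g/8}.
\end{align*}
The sum over $g\ge\Delta$ is at most $(16/\delta)e^{-\delta\Delta/8}$. This is less than $\delta/(24\Delta^2)$ for large $\Delta$.
\end{proof}

This range overlaps the range of Theorem \ref{thm:all}(1). Indeed, suppose that
\begin{equation}\label{eq:range}
\Delta\lambda_{m+1}>1,\qquad\text{and that $\lambda\le\Delta^{1/C}$ if the weights are geometric.}
\end{equation}
Then $\lambda>\Delta^{-1/(m+1)}$, and Lemma \ref{lem:z} gives $\delta\Delta\ge c_0\Delta^{1/(m+1)}$. So Proposition \ref{prop:middle} applies for large $\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:even}]
If $\Delta\lambda_{m+1}\le1$, use Theorem \ref{thm:all}(1). Otherwise \eqref{eq:range} holds, and hence so does \eqref{eq:KP} with $w'=w$.

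Let $n=|V|$ and $L=\tau^{-1}\log(2n/\eps)$. The terms with $|S|>L$ contribute at most $\eps/2$ to $\log\Xi(V)$. The $2$-linked sets with $|S|\le L$ can be listed in time $n\Delta^{O(L)}$. By M\"obius inversion,
\[
\psi(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}\log\Xi(T),
\]
and each $\Xi(T)$ is a sum of at most $(m+1)^{L}$ explicit terms. Thus $\log\Xi(V)$ can be computed within $\eps$ in time polynomial in $n/\eps$. Now use \eqref{eq:ZXi}.
\end{proof}

\section{Absence of a Phase Transition on $\bbZ^d$ for $C$ Even}\label{sec:lattice}

\begin{theorem}\label{thm:lattice}
For every even $C$ there is $d_0$ such that, for all $d\ge d_0$ and all $\lambda>0$, the model on $\bbZ^d$ has exactly one Gibbs measure. This holds for both geometric and Poisson weights.
\end{theorem}

In this section $G=\bbZ^d$ and $\Delta=2d$. We first show that \eqref{eq:P} implies uniqueness. We then prove \eqref{eq:P} in the remaining case, that of geometric weights with $\lambda>\Delta^{1/C}$.

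\subsection{From convergence to uniqueness}

The next argument follows Lebowitz and Martin-L\"of \cite{LML}.

\begin{proposition}\label{prop:unique}
If \eqref{eq:P} holds on $\bbZ^d$, then $\mu^+=\mu^-$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a cube, and let $\Lambda^\circ$ be the set of its vertices with no neighbor outside $\Lambda$. Put $M=\sum_{v\in\Lambda}\chi_v\sigma_v$, where $\chi_v=1$ for even $v$ and $\chi_v=-1$ for odd $v$. Let $Z^\eta(h)$ be the partition function in $\Lambda$ with boundary condition $\eta$ and an extra factor $e^{hM}$. Below, $K$ and $h_0$ denote positive constants that do not depend on $\Lambda$ or $\eta$.

Take first the constant boundary condition $\eta\equiv m$. As in \eqref{eq:ZXi},
\[
Z^m(h)=\Xi'(\Lambda^\circ)\prod_{v\in\Lambda}\sum_{i\le m}\lambda_ie^{h\chi_vi},
\]
where the weights $w'$ are given by \eqref{eq:w} with $\lambda_i$ replaced by $\lambda_ie^{h\chi_vi}$ at the vertex $v$. Each term of \eqref{eq:w} has at most $2|N(A)|$ factors. For complex $|h|\le h_0$, with $h_0\le 1$ small, the modulus of each factor grows by at most $e^{\tau/2}$. So \eqref{eq:KP} applies, and $F(h)=\log Z^m(h)$ is analytic and bounded by $K|\Lambda|$ on this disc. By Cauchy's estimate, for real $|h|\le h_0/2$,
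\[
F(h)-F(0)\le hF'(0)+Kh^2|\Lambda| .
\]

For real $|h|\le1$ and any $\eta$, we have $|\log Z^\eta(h)-F(h)|\le K|\Lambda\setminus\Lambda^\circ|$. To see this, compare both partition functions with the one in which $\sigma=0$ on $\Lambda\setminus\Lambda^\circ$. If $\mu$ is a Gibbs measure, then $\mu(e^{hM})$ is an average of the ratios $Z^\eta(h)/Z^\eta(0)$. Jensen's inequality therefore gives
\[
h\,\mu(M)\le hF'(0)+Kh^2|\Lambda|+2K|\Lambda\setminus\Lambda^\circ| .
\]
Apply this to $\mu^+$ with $h>0$ and to $\mu^-$ with $-h$, and add the two inequalities. Letting $\Lambda\uparrow\bbZ^d$ and then $h\downarrow0$, we find that $\mu^+(M)-\mu^-(M)=o(|\Lambda|)$.

The numbers $\mu^+(\chi_v\sigma_v)-\mu^-(\chi_v\sigma_v)$ are nonnegative and depend only on the parity of $v$, so they all vanish. A monotone coupling of $\mu^-$ and $\mu^+$ is then supported on the diagonal.
\end{proof}

\subsection{Counting walls}

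For a finite set $A$ of even vertices, put $[A]=\{u:N(u)\subset N(A)\}$. Call a set of the form $S=[A]\cup N(A)$ \emph{regular}. Let $a(S)$ be the number of its even vertices, and let $a(S)+t(S)$ be the number of its odd vertices.

Every edge of the edge boundary $\partial S$ joins an odd vertex in $S$ to an even vertex outside $S$. Counting edges gives $|\partial S|=\Delta\,t(S)$. Moreover, every vertex has a neighbor on its own side of $\partial S$.

Say that two edges of $\partial S$ are adjacent if they share a vertex or lie on a common unit square. The connected components for this relation are the \emph{walls} of $S$. A \emph{wall} is any set of edges that arises in this way from some regular set. A wall \emph{touches} the endpoints of its edges. Every wall $\Gamma$ has the following properties.
\begin{itemize}
\item[(W1)] $\Gamma$ meets every unit square in an even number of edges, and $\Gamma=\partial S'$ for a finite set $S'$.
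\item[(W2)] Each edge of $\Gamma$ has an endpoint incident to at least $\Delta/2$ edges of $\Gamma$.
\item[(W3)] If $\Gamma$ touches $x$, then $x$ has a neighbor $x'$ with $xx'\notin\Gamma$, and $\Gamma$ touches no such neighbor.
\end{itemize}

The first part of (W1) is inherited from $\partial S$. The second part follows because unit squares generate the cycle space of $\bbZ^d$, and $d\ge2$. For (W2), let $xy\in\Gamma$ with $x\in S$, and let $f$ be any of the $\Delta$ unit vectors. If $x+f\in S$, then its neighbor $y+f$ is in $S$. So at least one of the edges $\{x,x+f\}$ and $\{y,y+f\}$ lies in $\Gamma$. In (W3), $x'$ is either an even vertex in $S$ or an odd vertex outside $S$, and no edge of $\partial S$ meets such a vertex.

The next lemma belongs to a line of estimates for odd cutsets \cite{Sap,GK,Peled,FS}, and it uses their ideas. Feldheim and Spinka \cite{FS} obtain a much sharper growth rate. We give a short proof of the weaker bound that we need.

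\begin{lemma}\label{lem:walls}
There is an absolute constant $K$ such that the following holds for large $d$. Every wall has at least $\Delta^2/80$ edges, and at most $(\log\Delta)^{Kn/\Delta}$ walls with $n$ edges touch a given vertex.
\end{lemma}

\begin{proof}
Let $\Gamma=\partial S'$ be a wall with $n=\Delta t$ edges that touches the given vertex $u$. Let $Q$ be the set of vertices incident to at least $\Delta/4$ edges of $\Gamma$. Let $P$ be the set of vertices with at least $\Delta/10$ neighbors in $Q$. Then $|Q|\le8t$ and $|P|\le80t$. By (W2), every edge of $\Gamma$ has an endpoint in $Q$.

Let $P_0$ be the set of vertices of $P$ that $\Gamma$ does not touch. We claim that
\begin{equation}\label{eq:QY}
Q\subset Y:=P\cup N(P_0).
\end{equation}
Let $x\in Q\setminus P$, and choose $x'$ as in (W3). There are at least $\Delta/4-1$ unit vectors $f$, orthogonal to $x'-x$, with $\{x,x+f\}\in\Gamma$. In the square with corners $x,x+f,x'+f,x'$, the two edges at $x'$ are not in $\Gamma$. So $\{x+f,x'+f\}\in\Gamma$ by (W1), and one of its endpoints is in $Q$. Since $x\notin P$, we have $x+f\in Q$ for fewer than $\Delta/10$ vectors $f$. Hence $x'$ has at least $\Delta/10$ neighbors in $Q$, so $x'\in P_0$. This proves \eqref{eq:QY}.

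In particular $P\ne\emptyset$, so $|Q|\ge\Delta/10$ and $t\ge\Delta/80$. This is the first assertion.

Next we count the possible sets $P$. By Lemma \ref{lem:cover}(1), $P\subset N(X)$ for some $X\subset Q$ with $|X|\le160\,t(\log\Delta)/\Delta$. The vertices touched by $\Gamma$ form a connected set that contains $X$, and by \eqref{eq:QY} each of them is within distance $3$ of $X$. So $X\cup\{u\}$ is $7$-linked, and there are $e^{O(t)}$ choices for $X$. Given $X$, the set $P$ is a subset of size at most $80t$ of a set of size at most $160\,t\log\Delta$. This leaves $(\log\Delta)^{O(t)}$ choices.

Given $P$, specify $P_0$ and $P\cap S'$, in at most $4^{80t}$ ways. This determines $Y$. It also determines $Y\cap S'$, since a vertex of $P_0$ is on the same side of $\Gamma$ as all its neighbors. By \eqref{eq:QY}, each component $B$ of $\bbZ^d\setminus Y$ lies entirely on one side of $\Gamma$. There are three cases.
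\begin{itemize}
\item If $B$ is infinite, then it lies outside $S'$.
\item If some $x\in B$ has at least $\Delta/2$ neighbors in $Y$, then $x$ is on the same side as the strict majority of them, because $x\notin Q$.
\item Otherwise $B$ is finite and $|B|\ge d$. The isoperimetric inequality in $\bbZ^d$ gives $|\partial B|\ge2d|B|^{1-1/d}\ge\Delta^2/4$.
\end{itemize}
In the first two cases, the side of $B$ is already determined. At most $\Delta|Y|\le160\Delta^2t$ edges leave $Y$, so there are at most $640t$ components of the third kind. Specifying their sides, in at most $2^{640t}$ ways, determines $S'$ and hence $\Gamma$.
\end{proof}

\subsection{Large activities}

\begin{proposition}\label{prop:high}
Fix an even $C$. For geometric weights, all sufficiently large $d$ and all $\lambda\ge\Delta^{1/C}$, the estimate \eqref{eq:P} holds on $\bbZ^d$.
\end{proposition}

\begin{proof}
Put $\omega(\Gamma)=\lambda^{-|\Gamma|/(2\Delta)}$. The product of $\omega(\Gamma)$ over the walls of a regular set $S$ is then $\lambda^{-t(S)/2}$. For large $d$ we have $(\log\Delta)^K\le\lambda^{1/4}$. So by Lemma \ref{lem:walls}, for every vertex $x$,
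\begin{equation}\label{eq:eps}
\sum_{\Gamma\text{ touching }x}\omega(\Gamma)\le\sum_{n\ge\Delta^2/80}\lambda^{-n/(4\Delta)}\le\eps:=\lambda^{-\Delta/400}.
\end{equation}
Since $\delta\ge c_0\lambda^{-m}$ and $\lambda^C\ge\Delta$, for large $d$ we also have
\begin{equation}\label{eq:epsdelta}
\eps\le\frac{\delta}{4m}\qquad\text{and}\qquad\eps\le\frac{\delta}{24\Delta^2}.
\end{equation}

We draw two consequences from \eqref{eq:eps}. A regular set is determined by its walls. Each of these walls touches a vertex of the set, and no vertex is touched by two of them. Hence, for every finite set $T$,
\begin{equation}\label{eq:inside}
\sum_{S\subset T\text{ regular}}\lambda^{-t(S)}\le(1+\eps)^{|T|}\le e^{\eps|T|}.
\end{equation}
The second consequence is that, for every vertex $u$,
\begin{equation}\label{eq:explore}
\sum_{S\ni u\text{ regular and connected}}e^{-\eps|S|}\lambda^{-t(S)/2}\le1 .
\end{equation}

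To prove \eqref{eq:explore}, run the following random breadth-first search from $u$. When a vertex $x$ is processed, select at most one wall touching $x$, choosing $\Gamma$ with probability $\omega(\Gamma)/(1+\eps)$. The probability of selecting no wall is at least $1/(1+\eps)$. Then add to the queue each unseen neighbor of $x$ whose edge to $x$ lies in no wall selected so far.

Given $S$, consider the run in which each wall of $S$ is selected at the first processed vertex that it touches, and no other selection is made. This run processes exactly the vertices of $S$, and its probability is at least $(1+\eps)^{-|S|}\lambda^{-t(S)/2}$. Different sets $S$ give disjoint events, which proves \eqref{eq:explore}.

We now bound the polymer weights. A polymer in $\bbZ^d$ lies in a single parity class, so by symmetry we may take $u$ even. To a polymer $A\ni u$ and a term $\sigma$ of \eqref{eq:w}, associate the regular sets
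\[
S_j=[A_j]\cup N(A_j),\qquad A_j=\{x\in A:\sigma_x\ge m+j\},\qquad1\le j\le m .
\]
They satisfy $S_1\supset\cdots\supset S_m$, and $S_1$ is connected and contains $u$.

Fix $S_1,\ldots,S_m$, and write $a_j=a(S_j)$ and $t_j=t(S_j)$. The product over $N(A)$ in \eqref{eq:w} equals $\prod_j(z_{m-j}/z_{m-j+1})^{a_j+t_j}$. Consider an even vertex that lies in exactly $i$ of the sets $S_j$. Either it is outside $A$, or its state is in $\{m+1,\ldots,m+i\}$. Summing over these options gives a factor $z_{m+i}/z_m$. So all pairs $(A,\sigma)$ with the given sets $S_j$ together have weight at most
\[
\prod_{j=1}^m\Bigl(\frac{z_{m+j}\,z_{m-j}}{z_{m+j-1}\,z_{m-j+1}}\Bigr)^{a_j}\Bigl(\frac{z_{m-j}}{z_{m-j+1}}\Bigr)^{t_j}\le e^{-\delta a_1}\prod_{j=1}^m\lambda^{-t_j}.
\]
Here the first ratio equals $1-\delta$ for $j=1$, and it is at most $1$ for all $j$ by Lemma \ref{lem:z}. The second ratio is at most $1/\lambda$.

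Sum over $S_2,\ldots,S_m$ using \eqref{eq:inside}, and write $S$, $a$, $t$ for $S_1$, $a_1$, $t_1$. Since $|N(A)|=a+t$ and $|S|=2a+t$, the left side of \eqref{eq:P} is at most
\[
\sum_{S}e^{-\eps|S|}\lambda^{-t/2}\cdot\lambda^{-t/2}\exp\Bigl(-\delta a+\frac{\delta(a+t)}4+m\eps(2a+t)\Bigr),
\]
where $S$ ranges over the connected regular sets containing $u$. By \eqref{eq:epsdelta}, the last exponent is at most $t$. By Lemma \ref{lem:walls}, $t\ge\Delta/80$. Hence, for large $d$,
\[
\lambda^{-t/2}e^{t}\le\lambda^{-t/4}\le\lambda^{-\Delta/320}\le\eps .
\]
By \eqref{eq:explore} and \eqref{eq:epsdelta}, the whole sum is at most $\eps\le\delta/(24\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
If $\Delta\lambda_{m+1}\le1$, uniqueness follows from Theorem \ref{thm:all}(1). If \eqref{eq:range} holds, then \eqref{eq:P} follows from Proposition \ref{prop:middle}. In the only remaining case, the weights are geometric and $\lambda>\Delta^{1/C}$, and \eqref{eq:P} follows from Proposition \ref{prop:high}. In the last two cases, Proposition \ref{prop:unique} gives $\mu^+=\mu^-$, and hence uniqueness. The lower bound required on $d$ depends only on $C$ in each case.
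\end{proof}

\end{document}
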